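\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\C}{\mathcal C}

\begin{document}

\title[Identities of matrices and the standard polynomial]{Identities of matrices up to degree $16n/7$ follow from the standard identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
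We prove that, in characteristic $0$, every polynomial identity of $n\times n$ matrices of degree at most $(16n+2)/7$ is a consequence of the standard identity of degree $2n$. For general $n$ this was known in degree $2n$ (Amitsur and Levitzki, 1950) and in degree $2n+1$ (Leron, 1973). Together with earlier computations for $n=3,4,5$, the theorem settles degree $2n+2$ for all $n$. We also prove that a nontrivial central polynomial has degree at least $(16n-4)/7$ when $n\ge2$. The proofs eliminate the traces from the antisymmetric consequences of the Cayley--Hamilton identity.
\end{abstract}

\thanks{2020 {\em Math. Subj. Class.} Primary 16R10. Secondary 16R30, 15A66.}
\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $0$ and let $M_n=M_n(F)$. A noncommutative polynomial is a {\em polynomial identity} of $M_n$ if all its values on $M_n$ are zero. The first example is the {\em standard polynomial}
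$$\St_{2n}=\sum_{\sigma\in\Sy_{2n}}\epsilon_\sigma x_{\sigma(1)}\cdots x_{\sigma(2n)},$$
where $\epsilon_\sigma$ is the sign of $\sigma$. The {\em consequences} of an identity are the elements of the T-ideal that it generates.

How well the identities of matrices are understood depends on which coefficients are allowed. If traces are allowed, then everything follows from the Cayley--Hamilton identity, by the theorem of Procesi \cite{P} and Razmyslov \cite{R}. Bre\v sar, Procesi and \v Spenko \cite{BPS} showed that this fails for quasi-identities, whose coefficients are arbitrary polynomial functions. Their tool was a calculus of antisymmetric functions of matrices. Here we extend that calculus and apply it to the original problem, in which the coefficients are scalars.

Generators for the polynomial identities of $M_n$ are known only for $n\le2$. Degree by degree, the following is known (see the survey \cite{D}). Amitsur and Levitzki \cite{AL} proved that there are no identities of degree less than $2n$, and that those of degree $2n$ come from $\St_{2n}$. Leron \cite{L} proved that for $n\geq3$ the identities of degree $2n+1$ are consequences of $\St_{2n}$. The same holds in degree $2n+2$ for $n=3$, by Drensky and Kasparian \cite{DK}, and for $n=4,5$, by computer calculations of Benanti, Demmel, Drensky and Koev \cite{BDDK}. New identities do eventually appear: in degree $5$ for $M_2$, and in degree $9$ for $M_3$. This leads to the question that we study.
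\smallskip

{\bf Question.} {\em How far above degree $2n$ does the standard polynomial account for all identities of $M_n$?}
\smallskip

Our main result, Theorem \ref{main}, shows that it does so throughout an interval whose length is proportional to $n$:
\begin{center}
{\em every identity of $M_n$ of degree at most $(16n+2)/7$ follows from $\St_{2n}$.}
\end{center}
Thus, for every $j$, the identities of degree $2n+j$ are determined as soon as $n\ge (7j-2)/2$. For $j=2$ this means $n\ge6$, which is exactly the range not covered before.

The method also applies to central polynomials. Their least degree is the subject of a well-known problem, surveyed in \cite{DKo}. The general lower bound found in the literature is $2n$ (see \cite{FMS}). Theorem \ref{central} raises it to $(16n-4)/7$. We do not claim that the constant $16/7$ is optimal in either theorem, and the problem of generating the identities in all degrees remains open.

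The proof has two parts. We first show that an identity of degree $2n+j$ is a sum of identities that are antisymmetric in all but $2j$ variables. The antisymmetric variables can then be replaced by one matrix $X$ with anticommuting entries. This device goes back to Rosset \cite{Ro}. It was developed in \cite{BPS}, and used for tensor valued functions by Huber and Procesi \cite{HP}. In the second part we encode the consequences of the Cayley--Hamilton identity by rational functions with poles at $X^2$. Their leading polar parts lie in an algebra of the type introduced by Sergeev \cite{S}. A computation in a Clifford algebra shows that the only polar parts compatible with the absence of traces are those of the standard polynomial.
\smallskip

{\em Outline.} Section \ref{prel} fixes the notation and recalls the results that we use. Section \ref{anti} contains the reduction to almost antisymmetric identities. In Section \ref{CH} we describe the antisymmetric trace identities and eliminate the traces of the powers of $X$. The two theorems are proved in Section \ref{stand}.

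\section{Preliminaries}\label{prel}

\subsection{Polynomial identities in cyclic form}
Since ${\rm char}(F)=0$, it is enough to consider multilinear identities. Let $\C_N$ be the span of the formal traces of the multilinear words in $N$ variables, which we also call {\em letters}. Its basis consists of cyclic words, and we write $\Phi(w)$ for the coefficient of the cyclic word $w$ in $\Phi\in\C_N$. The group $\Sy_N$ acts on $\C_N$ by permuting the letters.

The map $f\mapsto\tr(fx_N)$ identifies the multilinear polynomials in $x_1,\dots,x_{N-1}$ with $\C_N$. As the trace form is nondegenerate, $f$ vanishes on $M_n$ if and only if $\tr(fx_N)$ does. Set
$$\omega_m(x_1,\dots,x_{2m+1})=\tr\bigl(\St_{2m}(x_1,\dots,x_{2m})x_{2m+1}\bigr).$$
This is antisymmetric in all $2m+1$ variables. We call $\Phi\in\C_N$ {\em standard} if it is a linear combination of elements $\omega_m(u_1,\dots,u_{2m+1})$, where $m\ge n$ and the $u_i$ are nonempty words. We may always put the word containing $x_N$ in the last place, and $\St_{2m}$ is a consequence of $\St_{2n}$ for $m\ge n$. Hence $\tr(fx_N)$ is standard if and only if $f$ is a consequence of $\St_{2n}$.

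\begin{lemma}\label{young}
Let $2m\le N$, and let $V$ be an $\Sy_N$-module in which no nonzero element is fixed by $m$ disjoint transpositions. Then $V$ is spanned by elements each of which is antisymmetric in some $N-m+1$ letters.
\end{lemma}

\begin{proof}
By Young's rule, the irreducible module of shape $\nu$ has a nonzero vector fixed by $m$ disjoint transpositions if and only if $\nu$ dominates $(2^m,1^{N-2m})$, that is, has at most $N-m$ rows. So every constituent of $V$ has at least $N-m+1$ rows. Its restriction to $\Sy_{N-m+1}$ then contains the sign representation, and it is spanned by the translates of a vector in that representation.
\end{proof}

\subsection{Trace identities}
The group $\Sy_m$ acts on $(F^n)^{\otimes m}$ by permuting the factors. For a set $S$ of indices, let $\Sy_S$ be its symmetric group and put $A_S=\sum_{\pi\in\Sy_S}\epsilon_\pi\pi$. We write $[m]=\{1,\dots,m\}$ and
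$$Q(u_1,\dots,u_m)=\tr(A_{[m]}\,u_1\otimes\dots\otimes u_m).$$
This is a polynomial in the traces of words in the $u_i$, independent of $n$. It is symmetric in its arguments and vanishes on $M_n$ for $m>n$. For $m=n+1$ it is the Cayley--Hamilton identity in trace form. We have $\det(1+u)=\sum_m Q(u,\dots,u)/m!$ and
\begin{equation}\label{rec}
Q(w,u_1,\dots,u_m)=\tr(w)Q(u_1,\dots,u_m)-\sum_{i=1}^mQ(u_1,\dots,wu_i,\dots,u_m).
\end{equation}

\begin{theorem}[Procesi \cite{P}, Razmyslov \cite{R}]\label{SFT}
A multilinear polynomial in traces of words that vanishes on $M_n$ is a linear combination of multilinear products $M\,Q(u_1,\dots,u_{n+1})$, where $M$ is a product of traces and the $u_i$ are nonempty words.
\end{theorem}

In particular, two such polynomials are equal if they agree on matrices of every size.

\subsection{Antisymmetric expressions}
As in \cite{BPS}, we identify the multilinear antisymmetric functions from matrices to $M_n^{\otimes k}$ with the algebra $\bigwedge M_n^*\otimes M_n^{\otimes k}$. Let $X\in M_n^*\otimes M_n$ be the identity map. Then $X^a$ is the function $\St_a$, and $\tr(X^{2i})=0$ for $i\geq1$.

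Fix $k\ge1$. Let $\W$ be the algebra generated by the group $\Sy_k$ and by elements $\xi_1,\dots,\xi_k,T_0,T_1,\dots$, subject to the following relations. Any two distinct elements of this list anticommute, and
$$T_i^2=0,\qquad \sigma T_i=T_i\sigma,\qquad \sigma\xi_i=\xi_{\sigma(i)}\sigma.$$
It has the basis $T_I\xi_1^{a_1}\cdots\xi_k^{a_k}\sigma$, where $T_I$ is an ordered product of distinct $T_i$. We grade it by $\deg\xi_i=1$, $\deg T_i=2i+1$ and $\deg\sigma=0$. Let $\PP$ be the subalgebra generated by the $\xi_i$, and $\W_0$ the subalgebra generated by $\PP$ and $\Sy_k$. The elements
$$t_i=\xi_i^2$$
are central in $\PP$, and $\PP$ is a free $F[t_1,\dots,t_k]$-module on the squarefree monomials $\xi_U$, $U\subseteq[k]$. We say that an element is {\em cyclic} if only $k$-cycles occur in it.

There is a homomorphism $\W\to\bigwedge M_n^*\otimes M_n^{\otimes k}$ that sends $\xi_i$ to $X$ placed in the $i$-th factor, $T_i$ to $\tr(X^{2i+1})$, and $\sigma$ to the permutation of the factors. We denote its kernel by $\K$. For $w\in\W$ we set
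$$\langle w\rangle=\tr(w\cdot y_1\otimes\dots\otimes y_k),$$
and regard this as a formal polynomial in traces, valid for matrices of every size. Up to sign, $\langle\xi_1^{a_1}\cdots\xi_k^{a_k}\sigma\rangle$ is the product of traces in which each $y_i$ is followed by $X^{a_i}$ and then by $y_{\sigma^{-1}(i)}$. Thus $w\mapsto\langle w\rangle$ identifies the part of $\W$ of degree $D$ with the polynomials in traces that are multilinear in $x_1,\dots,x_D,y_1,\dots,y_k$ and antisymmetric in the $x_i$. Under this identification $\K$ corresponds to the identities of $M_n$, and the cyclic elements of $\W_0$ correspond to the elements of $\C_{D+k}$.

Substitution of words for the $y_i$ is expressed by multiplication in $\W$. Let $S\subseteq[k]$. Call $\sigma\in\Sy_k$ {\em $S$-separated} if none of its cycles contains two elements of $S$. These permutations form a set of representatives for the cosets $\Sy_S\sigma$. For $\pi\in\Sy_S$, the first return map of $\pi\sigma$ to $S$ is $\pi$. So, for $S\ne\emptyset$,
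\begin{equation}\label{cyc}
\text{$\pi\sigma$ is a $k$-cycle}\iff\text{$\pi$ is an $|S|$-cycle and every cycle of $\sigma$ meets $S$.}
\end{equation}
Suppose that $c\in\W$ involves only the $T_l$, the group $\Sy_S$ and the $\xi_i$ with $i\in S$. Write $\langle c\rangle_S$ for the corresponding expression in the $y_i$, $i\in S$. Let $b=\prod_{i\in S}\xi_i^{b_i}$, let $\mu\in\PP$ be a monomial, and let $\sigma$ be $S$-separated. Taking first the trace over the factors outside $S$, we get
\begin{equation}\label{subst}
\langle b\,c\,\mu\,\sigma\rangle=\pm M\cdot\langle c\rangle_S\big|_{y_i\mapsto v_i}.
\end{equation}
Here $M$ is the product of traces given by the cycles of $\sigma$ that miss $S$, and $v_i$ is the word in $X$ and the $y$'s given by the cycle through $i$, ending in $y_iX^{b_i}$. Every choice of $M$ and of the $v_i$ arises in this way, provided that each trace and each word contains some $y$, and that each $y$ is used exactly once.

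\section{Identities of small degree are almost antisymmetric}\label{anti}

We begin with a variant of the classical staircase argument.

\begin{lemma}\label{contr}
Let $n\geq2$ and $N\ge5$, let $\Phi\in\C_N$ vanish on $M_n$, and let $a,b,c,d$ be distinct letters. Define $\Phi'\in\C_{N-3}$, in the remaining letters and a new letter $u$, by
$$\Phi'(uw)=\Phi(abcdw)+\Phi(acbdw).$$
Then $\Phi'$ vanishes on $M_{n-1}$.
\end{lemma}

\begin{proof}
Let $p,q<n$. Substitute the matrix units $a=e_{pn}$, $b=c=e_{nn}$, $d=e_{nq}$, and elements of the upper left corner $M_{n-1}$ for the other letters. Only the cyclic words containing $abcd$ or $acbd$ can have a nonzero trace. The value of $\Phi$ is therefore the value of $\Phi'$ at $u=e_{pq}$.
\end{proof}

\begin{proposition}\label{type}
Let $j\ge0$ and $N=2n+1+j$, and assume that $N\ge6j+3$. If $\Phi\in\C_N$ vanishes on $M_n$ and is symmetric in each of $2j+1$ disjoint pairs of letters, then $\Phi=0$. Consequently, the identities of $M_n$ in $\C_N$ are spanned by identities that are antisymmetric in $N-2j$ letters.
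\end{proposition}

\begin{proof}
The second assertion follows from the first by Lemma \ref{young}. We prove the first by induction on $j$, for all $n$ simultaneously. If $j=0$, then $\Phi$ is a multiple of $\omega_n$ by \cite{AL}, and the assertion is clear.

Let $j\geq1$ and $m=2j+1$, so that $N\geq3m$. Mark the $2m$ paired letters by $\bullet$ and the others by $\circ$. Suppose that at most two of the letters $a,b,c,d$ are paired. Then the identity $\Phi'$ of Lemma \ref{contr} is symmetric in $2j-1$ disjoint pairs. It has $N-3=2(n-1)+1+(j-1)$ letters, so it is zero by induction. This gives the following rule:
\begin{equation}\label{rule}
\Phi(abcdw)=-\Phi(acbdw)\quad\text{if at most two of $a,b,c,d$ are paired.}
\end{equation}
In particular, whatever the neighbouring letters are, the moves
$${\bullet}{\circ}{\circ}\ \longrightarrow\ {\circ}{\bullet}{\circ}\ \longrightarrow\ {\circ}{\circ}{\bullet}$$
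change the coefficient of a cyclic word only by a sign.
\smallskip

{\bf Claim.} {\em If a cyclic word $w$ contains ${\circ}{\circ}$ or ${\circ}{\bullet}{\circ}$, then $\Phi(w)=0$.}

After at most one move, $w$ contains a run of at least two unpaired letters. A paired letter can be moved across such a run. Thus the run can travel around the circle, absorbing the other unpaired letters on its way. We obtain a single run, of length $N-2m\ge3$, and we can place it just after any paired letter we like. The moves then give
$${\bullet}{\bullet}{\circ}{\circ}{\circ}\ \longrightarrow\ {\bullet}{\circ}{\circ}{\bullet}{\circ}\ \longrightarrow\ {\circ}{\circ}{\bullet}{\bullet}{\circ},$$
and now \eqref{rule} allows us to exchange the two paired letters. Repeating this, we can arrange the paired letters in any order. So we reach a word in which the two letters of one pair stand in the position ${\circ}{\bullet}{\bullet}{\circ}$. Exchanging them preserves the coefficient by symmetry and changes its sign by \eqref{rule}. This proves the claim.
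\smallskip

In any other cyclic word $w$, every unpaired letter is followed by at least two paired ones. As $N\geq3m$, this forces $N=3m$ and the pattern $({\bullet}{\bullet}{\circ})^m$. Let $\alpha,\beta$ be the positions of the letters of one pair. Each is adjacent to exactly one unpaired letter. Since $m\ge3$, there is an unpaired letter in a position $\gamma$ adjacent to neither.

Let $w'$ be obtained from $w$ by permuting the letters in these three positions, and let $\pi$ be the transposition of the letters that $w'$ has at $\alpha$ and $\gamma$. Then $\Phi+\pi\Phi$ is an identity symmetric in $m$ pairs, namely this new pair and the other $m-1$ old ones. With respect to these pairs, $w'$ contains ${\circ}{\circ}$ at the position $\beta$. By the claim, $\Phi(\pi w')=-\Phi(w')$. The same holds for the positions $\beta$ and $\gamma$. The exchange of the positions $\alpha$ and $\beta$ is a product of three such exchanges, so it changes the sign of $\Phi(w)$. It also preserves $\Phi(w)$, which is therefore zero.
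\end{proof}

\section{Antisymmetric identities and the Cayley--Hamilton identity}\label{CH}

\subsection{Generators of the ideal $\K$}
We work with Laurent series in $z^{-1}$ over $\W$, where $z$ is a central variable of degree $2$. We write $\res$ for the coefficient of $z^{-1}$. For $S\subseteq[k]$ put
$$p_S=\prod_{i\in S}(z-t_i),\qquad \tau=\sum_{i\ge0}T_iz^{-i-1},$$
$$G_S=p_S^{-1}A_S,\qquad H_S=\Bigl(\sum_{i\in S}\frac{\xi_i}{z-t_i}-\tau\Bigr)G_S,$$
and set
$$\gamma_{S,m}=\res z^mG_S,\qquad \eta_{S,m}=\res z^mH_S.$$
If $|S|=s$, these have degrees $2(m-s)+2$ and $2(m-s)+1$, respectively. Note that $\gamma_{S,m}=h_{m+1-s}(t_i:i\in S)A_S$, where $h_l$ is the complete symmetric polynomial of degree $l$. Also $\eta_{\emptyset,m}=-T_m$. For $k=1$, the elements $\gamma_{\{1\},n}$ and $\eta_{\{1\},n}$ are the two basic identities $X^{2n}$ and $O_n$ of \cite{BPS}.

\begin{proposition}\label{gen}
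The ideal $\K$ is generated by the elements $\gamma_{S,m}$ and $\eta_{S,m}$ with $S\subseteq[k]$ and $m\ge n$.
\end{proposition}

\begin{proof}
Adjoin a new anticommuting variable $\theta$ and put $u=X^2+\theta X$. The entries of $u$ commute, and $\tr(u^r)=r\theta T_{r-1}$ for $r\geq1$. Hence $\det(1-u/z)=1-\theta\tau$. Let $S=[s]$, and compute in two ways the part of $\det(1-u/z+y_1+\dots+y_s)$ that is multilinear in the $y_i$. We obtain
$$\sum_{r\ge0}\frac{(-z)^{-r}}{r!}\,Q(\underbrace{u,\dots,u}_r,y_1,\dots,y_s)
=(1-\theta\tau)\,Q\Bigl(\frac z{z-u}y_1,\dots,\frac z{z-u}y_s\Bigr),$$
and the right side is $z^s\langle G_S+\theta H_S\rangle_S$. So the expressions
\begin{equation}\label{basic}
Q(X^2,\dots,X^2,y_1,\dots,y_s),\qquad Q(X,X^2,\dots,X^2,y_1,\dots,y_s),
\end{equation}
with $m+1$ arguments, are nonzero multiples of $\langle\gamma_{S,m}\rangle_S$ and $\langle\eta_{S,m}\rangle_S$. It follows that the ideal $\K'$ generated by the given elements lies in $\K$.

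Conversely, antisymmetrize Theorem \ref{SFT}. It shows that $\langle\K\rangle$ is spanned by products $M\,Q(u_1,\dots,u_l)$ with $l>n$, where now the $u_i$ are nonempty words in $X$ and the $y$'s. Call $u_i$ {\em long} if $u_i=X^a$ with $a\ge3$. We prove that every such product lies in $\langle\K'\rangle$, by induction first on the number of long arguments and then on the sum of their degrees.

Suppose that there are no long arguments. If $X$ occurs twice as an argument, the product is zero, because $X$ is odd. Otherwise $Q(u_1,\dots,u_l)$ is obtained from one of the expressions \eqref{basic} by substitution, and \eqref{subst} applies.

Now let $u_1=X^a$ be long, let $u_2=\dots=u_q=X^2$, and let the other arguments be different from $X^2$. Put $w=X^{a-2}$. By \eqref{rec},
\begin{multline*}
q\,Q(u_1,\dots,u_l)=\tr(w)Q(X^2,u_2,\dots,u_l)-Q(w,X^2,u_2,\dots,u_l)\\
-\sum_{i>q}\pm Q(X^2,u_2,\dots,wu_i,\dots,u_l).
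\end{multline*}
Each term on the right has either fewer long arguments, or the same number with a smaller sum of degrees. This completes the induction.
\end{proof}

\subsection{Rational functions}
Put $p=p_{[k]}$ and
$$\R_s=\sum_{|S|\le s}p_S^{-1}\W_0[z],\qquad \R=\R_k=p^{-1}\W_0[z].$$
We call the elements of $\R_0=\W_0[z]$ {\em polynomial}. Let $\J\subseteq\R$ be the span of the elements
$$aG_Sb\sigma,\qquad a\in\PP[z],\quad b\in\PP,\quad \sigma\in\Sy_k,\quad S\subseteq[k].$$
It contains $\R_0$ and does not depend on $n$. Since $\sigma G_S=G_{\sigma(S)}\sigma$, the space
$$\K_0=\res z^n\J$$
is the ideal of $\W_0$ generated by the $\gamma_{S,m}$ with $m\ge n$.

\begin{lemma}\label{poly}
Let $k\le n$ and $R\in\R$. Then $R$ is polynomial in each of the following cases.
\begin{enumerate}
\item $\res z^lR=0$ for $0\le l<k$.
\item $\res z^nR=0$, and $z^{n+1}R$ is homogeneous of degree at most $4(n-k)+5$.
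\end{enumerate}
\end{lemma}

\begin{proof}
We may treat the coefficient of each $\xi_U\sigma$ separately. After subtracting a polynomial, it has the form $\sum_{i<k}q_iz^i/p$ with $q_i\in F[t_1,\dots,t_k]$. If $i$ is the largest index with $q_i\ne0$, then multiplying by $z^{k-1-i}$ and applying $\res$ gives $q_i$. This proves (1).

In case (2) we have $\sum_{i<k}q_ih_{n+1-k+i}=0$. The polynomials $h_{n+1-k},\dots,h_n$ form a regular sequence. Indeed, at a common zero all $h_l$ with $l>n-k$ vanish, so $\prod_i(1-\lambda t_i)^{-1}$ is a polynomial in $\lambda$, and all $t_i$ are zero. The relations among these polynomials are therefore generated by the Koszul relations. Since $\deg t_i=2$, these have degree at least $2(n+1-k)+2(n+2-k)=4(n-k)+6$. Hence all $q_i$ are zero.
\end{proof}

Next we define leading polar parts. Let $S\ne\emptyset$ and $|S|=s$. Let $C_S$ be the Clifford algebra over $F[z]$ with anticommuting generators $\xi_i$, $i\in S$, and relations $\xi_i^2=z$. Put
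$$\E_S=C_S\rtimes\Sy_S,\qquad \B_S=C_SA_SC_S.$$
We have
\begin{equation}\label{dec}
\W_0[z]\Big/\sum_{i\in S}(z-t_i)\W_0[z]=\bigoplus_{\mu,\sigma}\E_S\,\mu\sigma,
\end{equation}
where $\mu$ runs over the ordered monomials in the $\xi_l$ with $l\notin S$, and $\sigma$ over the $S$-separated permutations.

For $R\in\R$, expand $p_SR$ in the basis $\xi_U\sigma$, with coefficients on the left, and set $t_i=z$ for all $i\in S$. We denote the result by $\rho_S(R)$. It lies in the module \eqref{dec}, with the elements $z-t_l$, $l\notin S$, inverted. The map $\rho_S$ vanishes on $p_{S'}^{-1}\W_0[z]$ unless $S\subseteq S'$.

\begin{lemma}\label{polar}
Let $s\ge1$ and $R\in\R_s$.
\begin{enumerate}
\item If $\rho_S(R)=0$ whenever $|S|=s$, then $R\in\R_{s-1}$.
\item If $R\in\J$ and $|S|=s$, then $\rho_S(R)\in\bigoplus_{\mu,\sigma}\B_S\,\mu\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R\equiv\sum_{|S|=s}p_S^{-1}w_S$ modulo $\R_{s-1}$. Then $\rho_S(R)$ is the image of $w_S$ in \eqref{dec}. This proves (1), and shows that $\rho_S(R)$ has no denominator.

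If $S\subseteq S'$, then $A_{S'}\in A_SF[\Sy_{S'}]$. So the definition of $\J$ gives
$$\prod_{l\notin S}(z-t_l)\cdot\rho_S(R)\in\bigoplus_{\mu,\sigma}\B_S\,\mu\sigma.$$
Multiplication by $z-t_l$ is injective on $\bigoplus(\E_S/\B_S)\mu\sigma$, as one sees from the terms of highest degree in $\xi_l$. This proves (2).
\end{proof}

\subsection{A computation in the Clifford algebra}
Put $\delta_S=\sum_{i\in S}\xi_i$. This element commutes with $A_S$, and $\delta_S^2=sz$ in $C_S$. We call an element of $\E_S$ {\em cyclic} if only $s$-cycles occur in it.

\begin{lemma}\label{cliff}
\begin{enumerate}
\item The map $C_S\otimes_{F[\delta_S]}C_S\to\B_S$, $a\otimes b\mapsto aA_Sb$, is bijective.
\item Suppose that $\beta\in\B_S$ is nonzero, cyclic and homogeneous of degree $s-1$. Then every cyclic element of $\B_S$ lies in $C_S\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $S=[s]$. Let $\alpha_i=\xi_i-\xi_{i+1}$ for $i<s$. Choose an orthogonal basis $v_1,\dots,v_{s-1}$ of the rational span of the $\alpha_i$, and for $U\subseteq[s-1]$ let $c_U$ be the ordered product of the $v_i$, $i\in U$. The $c_U$ are not zero divisors, and they form a basis of $C_S$ as a left $F[\delta_S]$-module. Every tensor is thus uniquely of the form $\sum_Ua_U\otimes c_U$. Its image is
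$$\sum_{\pi\in\Sy_s}\epsilon_\pi\phi(\pi)\pi,\qquad\text{where }\phi(\pi)=\sum_Ua_U\pi(c_U).$$

Define an $F[z]$-linear map $L$ on the subalgebra generated by the $\alpha_i$ by
$$L(x)=\sum_U(-1)^{|U|\deg x}a_U\,x\,c_U$$
for homogeneous $x$. The commutation rules for the $v_i$ give
\begin{equation}\label{four}
L(c_V)=\Bigl(\sum_U(-1)^{|U\cap V|}a_Uc_U\Bigr)c_V.
\end{equation}
Let $\alpha_V$ be the ordered product of the $\alpha_i$, $i\in V$, and let $\pi_V$ be the corresponding product of the transpositions $(i\ i{+}1)$. Such a transposition acts on an element $v$ of degree $1$ by $v\mapsto-\alpha_iv\alpha_i^{-1}$. Hence
$$L(\alpha_V)=\phi(\pi_V)\alpha_V.$$
For every $l$, the $\alpha_V$ with $|V|\le l$ span the same $F[z]$-module as the $c_V$ with $|V|\le l$.

If $\phi=0$, it follows that $L=0$. The matrix $\bigl((-1)^{|U\cap V|}\bigr)$ is invertible, so \eqref{four} shows that all $a_U$ are zero. This proves (1).

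Now suppose that the image of the tensor is cyclic. If $V\ne[s-1]$, then $\pi_V$ is not an $s$-cycle, so $L(\alpha_V)=0$. Hence $L(c_V)=0$ for all $V\ne[s-1]$. Inverting \eqref{four}, we find that
$$a_Uc_U=(-1)^{|U|}a_\emptyset\qquad\text{for all }U.$$
A cyclic element is therefore determined by its top coefficient $a_{[s-1]}$. The top coefficient of $\beta$ is nonzero and has degree $0$, so it is a nonzero scalar. Thus every cyclic element has the same top coefficient as some $a\beta$ with $a\in C_S$. This proves (2).
\end{proof}

\subsection{Elimination of the traces}
We now show that, in small degree, the generators $\eta_{S,m}$ contribute nothing new to the identities that are free of the $T_i$.

\begin{proposition}\label{elim}
Let $w\in\K\cap\W_0$ be homogeneous of degree $D\le4(n-k)+3$. Then $w\in\K_0$.
\end{proposition}

\begin{proof}
Note that $k\le n$, because $D\ge0$. Let $\N$ be the ideal of $\W$ generated by all products $T_iT_l$ and by the $T_i$ with $i<n-k$ or $i\ge n$. Then
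$$\W/\N=\W_0\oplus\bigoplus_{i=n-k}^{n-1}T_i\W_0.$$

{\bf Claim 1.} {\em There is a congruence
\begin{equation}\label{form}
w\equiv w_0+\sum_\nu\res z^na_\nu H_{S_\nu}b_\nu\sigma_\nu\pmod\N
\end{equation}
with $w_0\in\K_0$, $a_\nu\in\PP[z]$, $b_\nu\in\PP$ and $\sigma_\nu\in\Sy_k$.}

By Proposition \ref{gen}, $w$ is a linear combination of elements $T_Iacb\sigma$ of degree $D$, where $a,b\in\PP$ are monomials and $c$ is one of the generators. Those with $I=\emptyset$ have the required form. Modulo $\N$, the only others have $T_I=T_i$ with $i\ge n-k$. The bound on $D$ then forces $i=n-k$, and $c$ must be one of
$$\gamma=\gamma_{[k],n}=hA,\qquad \eta=\eta_{[k],n}\equiv(r-T)A\pmod \N.$$
Here $A=A_{[k]}$, $T=T_{n-k}$, $h=h_{n+1-k}$, and
$$r=\sum_{i=1}^k\xi_i\res\frac{z^n}{(z-t_i)p}=\sum_{i=1}^k\xi_i\,q(t_i),\qquad q(z)=\sum_{l=0}^{n-k}h_{n-k-l}z^l.$$
Since $TA\equiv rA-\eta$, we have
$$T\gamma\equiv r\gamma-h\eta,\qquad T\eta\equiv-rTA\equiv r\eta-r^2A\pmod\N.$$
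It remains to check that $r^2A\in\K_0$. Let $\mathfrak a$ be the ideal of $F[t_1,\dots,t_k]$ generated by the elements $\res z^m/p$ with $m\ge n$, so that $\mathfrak aA\subseteq\K_0$. The quotient $(t_iq(t_i)-zq(z))/(z-t_i)$ is a polynomial. Hence, modulo $\mathfrak a$,
$$r^2=\sum_it_iq(t_i)^2=\res\frac{z^n}p\sum_i\frac{t_iq(t_i)}{z-t_i}
\equiv-\res z^{n+1}q\,\partial_z\frac1p=\res\frac{\partial_z(z^{n+1}q)}p\equiv0.$$
This proves Claim 1.
\smallskip

{\bf Claim 2.} {\em Suppose that in \eqref{form} all $|S_\nu|$ are at most $s$, where $s\ge1$. Then there is a congruence of the same form in which all $|S_\nu|$ are less than $s$.}

Let $\mathcal L$ be the sum of $\K_0$ and the span of the elements $\res z^naH_{S'}b\sigma$ with $|S'|<s$. Fix $S$ with $|S|=s$. We show that the sum of the terms with $S_\nu=S$ lies in $\mathcal L$.

The element $H_S$ anticommutes with $\xi_l$ for $l\notin S$, and $H_S\pi=\epsilon_\pi H_S$ for $\pi\in\Sy_S$. So we may assume that these terms have the form
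\begin{equation}\label{term}
\res z^naH_Sb\,\mu\sigma,
\end{equation}
where $a,b$ involve only $z$ and the $\xi_i$ with $i\in S$, and $\mu,\sigma$ are as in \eqref{dec}. The definitions give, for $i\in S$,
\begin{align*}
(z-t_i)H_S&=\xi_iG_S+\tfrac1{(s-1)!}H_{S\setminus\{i\}}A_S,\\
H_S(z-t_i)&=G_S\xi_i+\tfrac1{(s-1)!}A_SH_{S\setminus\{i\}},\\
\delta_SH_S+H_S\delta_S&=\sum_{l\in S}\frac{2t_l}{z-t_l}\,G_S=-2(z\partial_z+s)G_S.
\end{align*}
Moreover, $\res z^m(z\partial_z+s)G_S=(s-m-1)\gamma_{S,m}$. Let $a\mapsto\hat a$ be the automorphism that changes the sign of every $\xi_i$. These formulas show that the class of \eqref{term} modulo $\mathcal L$ depends only, and linearly, on the element
$$\hat a\otimes b\in C_S\otimes_{F[\delta_S]}C_S.$$

Now consider the coefficient of $T_i$ in \eqref{form}, for $n-k\le i\le n-1$. Neither $w$ nor $w_0$ contributes to it, and $a\tau=\tau\hat a$. Hence
$$\res z^{n-1-i}R=0,\qquad\text{where }R=\sum_\nu\hat a_\nu G_{S_\nu}b_\nu\sigma_\nu.$$
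By Lemma \ref{poly}(1), $R$ is polynomial, and so $\rho_S(R)=0$. Only the terms with $S_\nu=S$ contribute to $\rho_S(R)$. Thus for each $\mu$ and $\sigma$ we have $\sum\hat aA_Sb=0$ in $\E_S$, the sum being taken over the corresponding terms \eqref{term}. By Lemma \ref{cliff}(1), $\sum\hat a\otimes b=0$. The sum of these terms therefore lies in $\mathcal L$, which proves Claim 2.
\smallskip

By the two claims we may assume that all $S_\nu$ are empty. The sum in \eqref{form} then involves only the $T_m$ with $m\geq n$, and lies in $\N$. Hence $w-w_0\in\N\cap\W_0=0$.
\end{proof}

\section{Identities that follow from the standard identity}\label{stand}

\subsection{The main theorem}
We can now prove the result announced in the introduction.

\begin{theorem}\label{main}
Every polynomial identity of $M_n$ of degree at most $(16n+2)/7$ is a consequence of $\St_{2n}$.
\end{theorem}

For $n\geq6$ the range includes $2n+2$. The cases $n=3,4,5$ are in \cite{L,DK,BDDK}, so we obtain the following.

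\begin{corollary}
For every $n\ge3$, the polynomial identities of $M_n$ of degree at most $2n+2$ are consequences of $\St_{2n}$.
\end{corollary}

We first determine the rational function that corresponds to the standard polynomials.

\begin{lemma}\label{omega}
Let $k=s\ge1$ and $S=[s]$. There is a cyclic element $\Omega_S\in\J$ such that
\begin{equation}\label{om}
\langle\res z^m\Omega_S\rangle=\omega_m(y_1,\dots,y_s,x_1,\dots,x_{2m+1-s})
\end{equation}
for all $m\ge s$. Every cyclic element of $\B_S$ lies in $C_S\,\rho_S(\Omega_S)$.
\end{lemma}

\begin{proof}
In the right side of \eqref{om}, group the cyclic words according to the cyclic order of the $y_i$ and the number $a_i$ of $x$'s that follow each $y_i$. This shows that the right side corresponds to
$$\sum_\pi\ \sum_{a_1+\dots+a_s=2m+1-s}\epsilon(\pi,U)\,\xi_1^{a_1}\cdots\xi_s^{a_s}\pi,$$
where $\pi$ runs over the $s$-cycles. The sign $\epsilon(\pi,U)$ depends only on $\pi$ and on the set $U$ of those $i$ for which $a_i$ is odd. Necessarily $|U|\equiv s-1\pmod2$. Summing first over the exponents with a given $U$, we see that \eqref{om} holds for
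$$\Omega_S=p_S^{-1}\sum_\pi\ \sum_{|U|\equiv s-1\ (2)}\epsilon(\pi,U)\,z^{(s-1-|U|)/2}\,\xi_U\pi.$$

Neither $\Omega_S$ nor $\J$ depends on $n$. So, to prove that $\Omega_S\in\J$, we may take $n$ so large that $n\geq s$ and $2n+1-s\le4(n-s)+3$. By the Amitsur--Levitzki theorem, $\res z^n\Omega_S\in\K$. By Proposition \ref{elim} it equals $\res z^nR$ for some $R\in\J$, which we may take homogeneous of the same degree as $\Omega_S$. By Lemma \ref{poly}(2), $\Omega_S-R$ is polynomial. Thus $\Omega_S\in\J$.

By Lemma \ref{polar}(2), $\rho_S(\Omega_S)\in\B_S$. The formula for $\Omega_S$ shows that this element is nonzero, cyclic and of degree $s-1$. Now apply Lemma \ref{cliff}(2).
\end{proof}

For general $k$ and nonempty $S\subseteq[k]$, we define $\Omega_S\in\J$ by renaming the indices. The next theorem is stronger than what Theorem \ref{main} requires: when $k$ is fixed, it reaches degree $4n-O(1)$.

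\begin{theorem}\label{skew}
Let $k\geq1$, and let $\Phi\in\C_{D+k}$ be an identity of $M_n$ that is antisymmetric in $D$ letters. If $D\le4(n-k)+3$, then $\Phi$ is standard.
\end{theorem}

\begin{proof}
Write $\Phi=\langle w\rangle$, where $w\in\K\cap\W_0$ is cyclic of degree $D$. By Proposition \ref{elim}, $w=\res z^nR$ for a homogeneous $R\in\J$. By Lemma \ref{poly}(2), the part of $R$ supported on the permutations that are not $k$-cycles is polynomial. We may omit it, and so assume that $R$ is cyclic.

It is now enough to prove, by induction on $s$, that $\langle\res z^nR\rangle$ is standard for every cyclic $R\in\J\cap\R_s$. For $s=0$ it is zero. Let $s\ge1$ and $|S|=s$. By Lemma \ref{polar}(2),
$$\rho_S(R)=\sum_{\mu,\sigma}\phi_{S,\mu,\sigma}\,\mu\sigma,\qquad \phi_{S,\mu,\sigma}\in\B_S.$$
Since $R$ is cyclic, \eqref{cyc} shows that each $\phi_{S,\mu,\sigma}$ is cyclic, and that it is zero unless every cycle of $\sigma$ meets $S$. We keep only such $\sigma$. By Lemma \ref{omega},
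$$\phi_{S,\mu,\sigma}=a_{S,\mu,\sigma}\,\rho_S(\Omega_S),$$
where $a_{S,\mu,\sigma}$ is a polynomial in $z$ and the $\xi_i$ with $i\in S$. Put
$$R'=\sum_{|S|=s}\ \sum_{\mu,\sigma}a_{S,\mu,\sigma}\,\Omega_S\,\mu\sigma.$$
This is a cyclic element of $\J\cap\R_s$. By \eqref{om} and \eqref{subst}, $\langle\res z^nR'\rangle$ is a linear combination of expressions obtained from the $\omega_m$, $m\ge n$, by substituting words and antisymmetrizing. No extra traces occur, because every cycle of $\sigma$ meets $S$. Thus $\langle\res z^nR'\rangle$ is standard.

Finally, $\rho_S(R-R')=0$ whenever $|S|=s$. So $R-R'\in\R_{s-1}$ by Lemma \ref{polar}(1), and the induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to treat a multilinear identity $f$ of degree $2n+j$, where $7j\le2n+2$. The cases $j\le0$ are in \cite{AL}, and the case $(n,j)=(3,1)$ is in \cite{L}. Put $N=2n+1+j$. In the remaining cases $N\ge6j+3$. Indeed, if $j=1$, then $n\ge4$, and if $j\ge2$, then $N\ge8j-1$.

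By Proposition \ref{type}, $\tr(fx_N)$ is a sum of identities, each antisymmetric in $D=2n+1-j$ letters and with $k=2j$ other letters. The inequality $7j\le2n+2$ says precisely that $D\le4(n-k)+3$. By Theorem \ref{skew} each summand is standard. Hence $f$ is a consequence of $\St_{2n}$.
\end{proof}

\subsection{Central polynomials}
A polynomial without constant term is a {\em nontrivial central polynomial} of $M_n$ if its values on $M_n$ are scalar matrices, not all zero.

\begin{theorem}\label{central}
For $n\ge2$, every nontrivial central polynomial of $M_n$ has degree at least $(16n-4)/7$.
\end{theorem}

\begin{proof}
By linearization, it suffices to show that a multilinear central polynomial $f$ of degree $d\geq1$, with $7d\le16n-5$, is an identity. Put $j=d+1-2n$, so that $7j\le2n+2$. With two new letters $u,v$, the element
$$\Phi=\tr\bigl(f(uv-vu)\bigr)\in\C_{2n+1+j}$$
vanishes on $M_n$. It is supported on cyclic words in which $u$ and $v$ are adjacent. If $j\le0$, then $\Phi$ is zero or a multiple of $\omega_n$. As $n\ge2$, it must be zero, and so $f=0$. Assume from now on that $j\ge1$.
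\smallskip

{\bf Claim.} {\em If $f$ is symmetric in each of $2j-1$ disjoint pairs of letters, then $f=0$.}

Take any multilinear word $x$ in the letters of $f$. It has $2n+1-3j\ge3$ unpaired letters. Let $a$ be the first of them and $b$ the last. Symmetrize $\Phi$ in the two further pairs $\{u,b\}$ and $\{v,a\}$. Each of the three nontrivial exchanges separates $u$ from $v$ in the cyclic word $xuv$. So the coefficient of $xuv$ in the result equals the coefficient of $x$ in $f$.

On the other hand, $\Phi$ is standard by Theorem \ref{main}. In an element $\omega_m(u_1,\dots,u_{2m+1})\in\C_{2n+1+j}$ with $m\geq n$, at most $2j$ letters belong to words $u_i$ of length greater than $1$, and the element is antisymmetric in all other letters. It is therefore killed by symmetrization in $2j+1$ disjoint pairs. This proves the claim.
\smallskip

The multilinear central polynomials form an $\Sy_d$-module. By the claim and Lemma \ref{young}, we may assume that $f$ is antisymmetric in $D=2n+1-j$ letters. Call the other letters $y_1,\dots,y_{k-1}$, where $k=2j-1$. If $j=1$, then $f$ is a multiple of $\St_{2n}$. So let $j\ge2$. The trace identity
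$$\tr(f)\tr(y_k)-n\tr(fy_k)$$
corresponds to an element $w'+w''\in\K\cap\W_0$. Here $w'$ involves only $\xi_1,\dots,\xi_{k-1}$ and $\Sy_{k-1}$, while $w''$ is cyclic. Since $D\le4(n-k)+3$, Proposition \ref{elim} gives $w'+w''=\res z^nR$ for a homogeneous $R\in\J$. Then $w'=\res z^nR^\circ$, where $R^\circ$ is the part of $R$ supported on $\Sy_{k-1}$.

Let $\J'$ be the analogue of $\J$ for the indices $1,\dots,k-1$. An element $aG_Sb\sigma$ contributes to $R^\circ$ only if the coset $\Sy_S\sigma$ meets $\Sy_{k-1}$. Changing $b$, we may then assume that $\sigma\in\Sy_{k-1}$, and the contribution is $a\,p_S^{-1}A_{S\setminus\{k\}}b\sigma$. Dividing by $z-t_k$ with remainder, we obtain
$$R^\circ=\sum_{l\ge0}\xi_k^lR_l+\frac{R'+\xi_kR''}{z-t_k}$$
with homogeneous $R_l,R',R''\in\J'$. The coefficient of $t_k^i$ in $w'$ is thus
\begin{equation}\label{coef}
\res z^nR_{2i}+\res z^{n-1-i}R'.
\end{equation}

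For $i\ge1$ this is zero, since $w'$ does not involve $\xi_k$. If $i\ge n-k+1$, the first term has degree $D-2i\le2(n-k)+1$. It therefore vanishes, because a nonzero element of $\res z^n\J'$ has degree at least $2(n-k)+4$. It follows that $\res z^lR'=0$ for $0\le l\le k-2$. By Lemma \ref{poly}(1), applied to $k-1$ indices, $R'$ is polynomial. Taking $i=0$ in \eqref{coef}, we get $w'=\res z^nR_0\in\K$.

Thus $\tr(f)$ vanishes on $M_n$. Since the values of $f$ are scalar, $f$ is an identity.
\end{proof}

The constant $16/7$ comes from combining $k=2j$ in Proposition \ref{type} with the degree bound in Proposition \ref{elim}. We know no new identity near that degree when $n$ is large.

\begin{question}
What is the least degree of a polynomial identity of $M_n$ that does not follow from $\St_{2n}$? Theorem \ref{skew} reaches degree $4n-O(1)$ for identities that are antisymmetric in all but a bounded number of variables. Does the same bound hold for all identities?
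\end{question}

\end{document}
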